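\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[left=2cm,right=2cm,top=2.54cm]{geometry}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}

\begin{document}

\title{A Short Proof of the Minimax Rates of Adaptive Nearest Neighbor Classification and Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the features have unbounded support, the $k$ nearest neighbor (kNN) method can be suboptimal if one value of $k$ is used everywhere. Zhao and Lai proved that the minimax rate is restored by taking $k$ to be a power of the number of training samples in a ball of fixed radius around the test point. We give a one-page proof of their theorem, for the same rule and the whole range of parameters. A counting inequality, valid for every training set, bounds the estimation error by a deterministic term plus three centered sums of independent variables. The distribution of the nearest neighbor distances is never needed. The rates for classification and for regression then follow by integrating a single tail bound. We also prove the minimax lower bounds, and show that the logarithmic factor at the critical tail exponent is necessary.
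\end{abstract}
\begin{IEEEkeywords}
Adaptive kNN, classification, regression, minimax rate
\end{IEEEkeywords}

\section{Introduction}

A classification or regression method uses $N$ labeled samples to predict a target $Y$ from a feature vector $\X\in\mathbb{R}^d$. Its quality is measured by how fast its risk approaches the Bayes risk as $N$ grows. The $k$ nearest neighbor (kNN) method predicts from the average label of the $k$ samples closest to the test point. If the feature density is bounded away from zero on a regular support, then one well chosen $k$ gives the minimax rate \cite{audibert,chaudhuri,gadat}.

If the density has tails, then a value of $k$ that suits the bulk of the distribution reaches too far in the sparse regions. This can be corrected by letting $k$ depend on the density, which is assumed to be known in \cite{gadat} and is estimated from unlabeled samples in \cite{cannings}. Zhao and Lai \cite{zhao} showed that neither is needed. They count the number $n$ of training samples within a fixed distance of the test point, and take $k=\lfloor Kn^q\rfloor+1$. Their main result \cite[Theorem 3]{zhao} gives the convergence rate of this classifier, and \cite[Theorems 6 and 9]{zhao} are its counterparts for regression.

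The difficulty is that $k$, the neighbors and the radius of the neighborhood all depend on the same data. The proof in \cite{zhao} splits the support into four regions. It controls $n$ and the radius by Chernoff bounds, conditions on the $(k+1)$-th neighbor as in \cite{chaudhuri} in order to apply Hoeffding's inequality, and treats the tail by a separate mean square analysis based on moments of order statistics. We know of no other proof of this theorem. Different rules for selecting $k$ are analyzed in \cite{balsubramani,zhao2}. The closest later works are \cite{zam1,zam2}, which study regression with $k$ selected from a density estimate. They require a two-sided bound on the mass of balls and H\"older smoothness of order at most one, and their rates contain extra logarithmic factors.

In this paper, we give a proof that avoids the random radius altogether. Our contributions are as follows.

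Firstly, we prove \cite[Theorem 3]{zhao} by comparing the $k$ neighbors with the samples in a \emph{deterministic} ball. One of these two sets contains the other, so their label sums differ by at most the difference of their sizes. For nonrandom $k$, this is a classical device in proofs of strong consistency; see \cite{dgkl} and \cite[Chapter 11]{dgl}. Our observation is that it also removes the dependence created by the adaptive rule. The comparison holds for every training set, however $k$ is chosen, and the fluctuation of $k$ is of no larger order than that of the label sum. This gives one tail bound for the estimation error, which we convert to a risk bound by the truncation argument of \cite[Section 5]{audibert}. The proof uses no case analysis over the four regions, no order statistics and no conditioning on the training samples. The only concentration bound that it needs is proved in three lines.

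Secondly, we deduce both regression theorems from the same tail bound.

Thirdly, we prove the lower bounds \cite[Theorems 2 and 5]{zhao} by one construction, so that the optimality statement is also self-contained. At the critical tail exponent, the upper and lower bounds of \cite{zhao} differ by a factor $\ln N$. We show that the upper bound is the correct one. This part is not used in the proofs of the upper bounds.

Section~\ref{sec:statement} defines the problems and the adaptive rule. Sections~\ref{sec:cla} and \ref{sec:reg} state the results for classification and regression, and Section~\ref{sec:conc} concludes. The complete proof of the main theorem consists of Appendix~\ref{app:main} and the elementary Lemma~\ref{lem:sum}.

\section{Problem Formulation and the Adaptive Method}\label{sec:statement}

Let $(\X,Y),(\X_1,Y_1),\ldots,(\X_N,Y_N)$ be i.i.d., let $f$ be the density of $\X$, and let $\eta(\x)=\E[Y|\X=\x]$. We write $R$ for the risk of a rule $g$, averaged over the training set, and $R^*$ for the Bayes risk. In classification, $Y\in\{-1,1\}$ and the loss is the 0-1 loss, so that
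\begin{equation}\label{eq:exc}
R-R^*=\E\left[|\eta(\X)|\,\ind\big(g(\X)\neq\sign\eta(\X)\big)\right],
\end{equation}
in which $\sign 0=1$. In regression, $Y$ is real and the loss is quadratic, so that $R-R^*=\E[(g(\X)-\eta(\X))^2]$.

Fix any norm on $\mathbb{R}^d$, and let $B(\x,r)$ be the ball with center $\x$ and radius $r$. For a set $B$, denote its volume by $V(B)$, and write $\Pp(B)=\Pp(\X\in B)$ and $\eta(B)=\E[Y|\X\in B]$.

The rule of \cite{zhao} has parameters $K>0$, $A>0$ and $0<q<1$. At a test point $\x$, it computes
\begin{equation}\label{eq:rule}
n=\sum_{i=1}^N\ind(\X_i\in B(\x,A)),\qquad k=\lfloor Kn^q\rfloor+1,\qquad \hat\eta(\x)=\frac1k\sum_{i=1}^kY^{(i)},
\end{equation}
in which $(\X^{(i)},Y^{(i)})$ is the $i$-th closest sample to $\x$, with ties broken by index. The prediction is $g=\sign\hat\eta$ for classification and $g=\hat\eta$ for regression. We always take $N>KN^q$, so that $k\leq N$. The rates are expressed through
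\begin{equation}\label{eq:lambda}
\lambda=\min\left\{\frac q2,\ \frac{2(1-q)}{d}\right\}.
\end{equation}

The notation $a\lesssim b$ means $a\leq Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constant $C$ may depend on $d$, the norm, $K$, $A$, $q$, the constants in the assumptions, and the order $p$ of a moment. It never depends on $N$ or $\x$.

\section{Classification}\label{sec:cla}

We work under the assumptions of \cite{zhao}, and keep their numbering.

\begin{assum}\label{ass:basic}
There are positive constants $\alpha,\beta,C_a,C_b,C_c,C_d,D$ such that, for all $t>0$ and all $\x$ with $f(\x)>0$:

(a) $\Pp(0<|\eta(\X)|\leq t)\leq C_at^\alpha$;

(b) $\Pp(f(\X)\leq t)\leq C_bt^\beta$;

(c) $|\eta(B(\x,r))-\eta(\x)|\leq C_cr^2$ for all $r>0$;

(d) $\Pp(B(\x,r))\geq C_df(\x)V(B(\x,r))$ for all $0<r<D$.
\end{assum}

\begin{assum}\label{ass:h}
There is a constant $C_b'$ such that $\Pp(h(\X)<t)\leq C_b't^\beta$ for all $t>0$, in which
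\begin{equation}\label{eq:h}
h(\x)=\left(\frac{f(\x)}{\Pp(B(\x,A))^q}\right)^{\frac1{1-q}}.
\end{equation}
\end{assum}

The four parts of Assumption~\ref{ass:basic} are the margin, tail, smoothness and minimal mass conditions. The function $h$ comes from \cite{zhao}. It is comparable to $f(\x)$ wherever $\Pp(B(\x,A))\asymp f(\x)$.

\subsection{Convergence rate of the adaptive kNN classifier}

The following is the main theorem.

\begin{thm}[{\cite[Theorem 3]{zhao}}]\label{thm:main}
Under Assumptions~\ref{ass:basic} and \ref{ass:h}, the adaptive kNN classifier satisfies $R-R^*=\mathcal{O}(\phi_N)$, in which
\begin{equation}\label{eq:phi}
\phi_N=\begin{cases}
N^{-\min\left\{\frac{\lambda\beta(\alpha+1)}{\lambda\alpha+\beta},\,\beta\right\}}&\text{if }\beta\neq\lambda,\\
N^{-\beta}\ln N&\text{if }\beta=\lambda.
\end{cases}
\end{equation}
This bound is best for $q^*=4/(d+4)$. Then $\lambda=2/(d+4)$, and the exponent in the first case is
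\[
\min\left\{\frac{2\beta(\alpha+1)}{\beta d+2(\alpha+2\beta)},\ \beta\right\}.
\]
\end{thm}
\begin{proof}
(Outline) Let $B$ be the ball around $\x$ that contains $\kappa=K(\E n)^q$ samples on average. Let $m$ be the number of samples that actually fall in $B$, and let $S$ be the sum of their labels. Counting shows that, for every training set,
\[
|\hat\eta(\x)-\eta(B)|\leq\frac{2+|S-\E S|+|m-\E m|}{\kappa}+\frac{2|n-\E n|}{\E n}.
\]
Since $S$, $m$ and $n$ are sums of i.i.d.\ bounded variables, every $L^p$ norm of $\hat\eta(\x)-\eta(\x)$ is $\mathcal{O}((Nh(\x))^{-\lambda})$. Markov's inequality then gives $\Pp(|\hat\eta(\X)-\eta(\X)|>t)\lesssim N^{-\beta}t^{-\beta/\lambda}$, and integrating over $t$ gives \eqref{eq:phi}. The full proof is in Appendix~\ref{app:main}.
\end{proof}

If $r^2$ in Assumption~\ref{ass:basic}(c) is replaced by $r^s$ for some $s>0$, then only the bias bound \eqref{eq:bias} changes, and \eqref{eq:phi} holds with $\lambda=\min\{q/2,s(1-q)/d\}$.

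\subsection{Minimax convergence rate}

In the lower bounds, the constants that define the class of distributions are fixed, with $C_d$ sufficiently small and $C_a,C_b,C_b',C_c$ (and $M$ in Section~\ref{sec:reg}) sufficiently large.

\begin{thm}\label{thm:lb}
Let $q=q^*$ and $\beta(2\alpha-d)\leq2\alpha$, and let $\mathcal{S}$ be the class of distributions that satisfy Assumption~\ref{ass:basic}. Then
\[
\inf_g\sup_{\mathcal{S}}\,(R-R^*)=\Omega(\phi_N).
\]
If $\beta\leq1$, the same bound holds over the subclass that also satisfies Assumption~\ref{ass:h}.
\end{thm}
\begin{proof}
(Outline) For a level $t$, we build a grid of cells with total mass of order $N^{-\beta}t^{-\beta/\lambda}$. On each cell $\eta=\pm t$, and there are too few samples to determine the sign. For $\beta\leq 1$, we use one grid for each dyadic level. At $\beta=\lambda$ all levels contribute equally, which produces the logarithm. The full proof is in Appendix~\ref{app:lb}.
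\end{proof}

The first statement is \cite[Theorem 2]{zhao}, improved by the factor $\ln N$ at $\beta=2/(d+4)$. The second shows that for $\beta\leq1$, the range relevant to unbounded supports, the upper and lower bounds match over the same class.

\section{Regression}\label{sec:reg}

For regression, a bound on the noise takes the place of the margin condition.

\begin{assum}\label{ass:reg}
Assumption~\ref{ass:basic}(b)--(d) holds, and $\Var[Y|\X=\x]\leq C_a$ for all $\x$.
\end{assum}

\subsection{Bounded $\eta(\x)$}

\begin{assum}\label{ass:bounded}
$|\eta(\x)|\leq M$ for all $\x$.
\end{assum}

\begin{thm}[{\cite[Theorem 6]{zhao}}]\label{thm:reg}
Under Assumptions~\ref{ass:h}, \ref{ass:reg} and \ref{ass:bounded}, adaptive kNN regression satisfies $R-R^*=\mathcal{O}(\psi_N(\beta))$, in which
\begin{equation}\label{eq:psi}
\psi_N(\beta)=\begin{cases}
N^{-\min\{\beta,2\lambda\}}&\text{if }\beta\neq2\lambda,\\
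N^{-\beta}\ln N&\text{if }\beta=2\lambda.
\end{cases}
\end{equation}
This bound is best for $q=q^*$, which gives $2\lambda=4/(d+4)$.
\end{thm}

\begin{thm}\label{thm:lbreg}
Let $q=q^*$, and let $\mathcal{S}$ be the class of distributions that satisfy Assumptions~\ref{ass:h}, \ref{ass:reg} and \ref{ass:bounded}. Then, for every $\beta>0$,
\[
\inf_g\sup_{\mathcal{S}}\,(R-R^*)=\Omega(\psi_N(\beta)).
\]
\end{thm}

These results are proved in Appendices~\ref{app:reg} and \ref{app:lb}. Theorem~\ref{thm:lbreg} gives \cite[Theorem 5]{zhao}, with an additional factor $\ln N$ at $\beta=4/(d+4)$.

\subsection{Unbounded $\eta(\x)$}

If $\eta$ is unbounded, a distant neighbor can cause a large error. The following assumption of \cite{zhao} limits this effect.

\begin{assum}\label{ass:unb}
Assumption~\ref{ass:basic}(c) and (d) hold, and $\Var[Y|\X=\x]\leq C_a$ for all $\x$. Moreover:

(b$'$) $\E\norm{\X}^2\leq M_X$, and $\E[(1+\norm{\X}^2)e^{-bf(\X)}]\leq C_b'b^{-\beta'}$ for all $b>0$;

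(e) $|\eta(\x_2)-\eta(\x_1)|\leq L\norm{\x_2-\x_1}$ for all $\x_1,\x_2\in\mathbb{R}^d$ with $\norm{\x_2-\x_1}\geq D$.
\end{assum}

As in the proof of \cite[Theorem 9]{zhao}, the exponent $\beta'$ now replaces $\beta$ in Assumption~\ref{ass:h}.

\begin{thm}[{\cite[Theorem 9]{zhao}}]\label{thm:unb}
Under Assumption~\ref{ass:unb}, and Assumption~\ref{ass:h} with $\beta=\beta'$, adaptive kNN regression satisfies $R-R^*=\mathcal{O}(\psi_N(\beta'))$.
\end{thm}

The proof, in Appendix~\ref{app:unb}, is a reduction to the bounded case.

\section{Conclusion}\label{sec:conc}

We have derived the convergence rates of the adaptive kNN rule of Zhao and Lai from one counting inequality. It shows that the adaptive estimate behaves like an average over a deterministic ball, so that the dependence of $k$ on the data affects only the constant. Integrating the resulting tail bound gives the classification and regression rates. The lower bounds show that the logarithmic factors in these rates cannot be removed at the optimal $q$.

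\appendices

\section{Proof of Theorem~\ref{thm:main}: Convergence rate of the adaptive kNN classifier}\label{app:main}

\begin{lem}\label{lem:point}
Let $Y$ be any label with $|Y|\leq1$. Suppose that $f(\x)>0$ and that Assumption~\ref{ass:basic}(c) and (d) hold at the point $\x$. Then, for every $p\geq1$,
\[
\norm{\hat\eta(\x)-\eta(\x)}_{L^p}\lesssim(Nh(\x))^{-\lambda}.
\]
\end{lem}
\begin{proof}
Put $u=Nh(\x)$, $\mu=\E n=N\Pp(B(\x,A))$ and $\kappa=K\mu^q$. The error is at most $2$, so we may assume that $u\geq1$. By \eqref{eq:h}, $Nf(\x)=u^{1-q}\mu^q$, and by (d), $\mu\gtrsim Nf(\x)$. Hence
\begin{equation}\label{eq:sizes}
\mu\gtrsim u,\qquad\kappa\gtrsim u^q.
\end{equation}
Since $0<\kappa<N$ and $\X$ has a density, there is a nonrandom ball $B=B(\x,r)$ with $N\Pp(B)=\kappa$. By (d), $\min\{r,D\}^d\lesssim\kappa/(Nf(\x))=Ku^{-(1-q)}$. Therefore (c) gives
\begin{equation}\label{eq:bias}
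|\eta(B)-\eta(\x)|\leq\min\{C_cr^2,2\}\lesssim\min\{r,D\}^2\lesssim u^{-2(1-q)/d}.
\end{equation}

Let $m=\sum_i\ind(\X_i\in B)$ and $S=\sum_iY_i\ind(\X_i\in B)$, so that $\E m=\kappa$ and $\E S=\kappa\eta(B)$. The samples in $B$ are exactly the $m$ nearest neighbors of $\x$. Thus
\[
|k\hat\eta(\x)-S|=\Big|\sum_{i\leq k}Y^{(i)}-\sum_{i\leq m}Y^{(i)}\Big|\leq|k-m|\leq|k-\kappa|+|m-\E m|.
\]
Moreover, $|\kappa\hat\eta(\x)-k\hat\eta(\x)|\leq|k-\kappa|$. Since $|z^q-1|\leq|z-1|$ for $z\geq0$,
\[
|k-\kappa|\leq1+\kappa\,|(n/\mu)^q-1|\leq1+\kappa\,|n-\E n|/\mu.
\]
The triangle inequality now gives
\begin{equation}\label{eq:key}
|\hat\eta(\x)-\eta(B)|=\frac{|\kappa\hat\eta(\x)-\E S|}{\kappa}\leq\frac{2+|S-\E S|+|m-\E m|}{\kappa}+\frac{2|n-\E n|}{\mu}.
\end{equation}
By Lemma~\ref{lem:sum}, the three centered sums have $L^p$ norms of order at most $\sqrt{1+\kappa}$, $\sqrt{1+\kappa}$ and $\sqrt{1+\mu}$. By \eqref{eq:sizes} and $u\geq 1$, the right side of \eqref{eq:key} therefore has $L^p$ norm $\lesssim\kappa^{-1/2}+\mu^{-1/2}\lesssim u^{-q/2}$. Adding \eqref{eq:bias} proves the lemma.
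\end{proof}

\noindent\textbf{Tail of the error.} Put $Z=|\hat\eta(\X)-\eta(\X)|$, $W=(Nh(\X))^{-\lambda}$ and $\gamma=\beta/\lambda$. Assumption~\ref{ass:h} says that $\Pp(W>t)\leq C_b'N^{-\beta}t^{-\gamma}$. Apply Lemma~\ref{lem:point} with $p=\gamma+1$ and Markov's inequality at each test point. As $\gamma/p<1$, we get for all $t>0$
\begin{equation}\label{eq:tail}
\Pp(Z>t)\lesssim\E\min\{1,(W/t)^p\}=\int_0^1\Pp(W>ts^{1/p})\,ds\lesssim N^{-\beta}t^{-\gamma}.
\end{equation}

\noindent\textbf{Excess risk.} Let $\Delta=N^{-\beta/(\alpha+\gamma)}$, so that $\Delta^{\alpha+1}=N^{-\beta}\Delta^{1-\gamma}$. If $g(\X)\neq\sign\eta(\X)$, then $|\eta(\X)|\leq Z$. If in addition $|\eta(\X)|>2\Delta$, then $|\eta(\X)|\leq2(Z-\Delta)$. Hence, by \eqref{eq:exc}, Assumption~\ref{ass:basic}(a), \eqref{eq:tail} and $Z\leq 2$,
\[
R-R^*\leq C_a(2\Delta)^{\alpha+1}+2\,\E\max\{Z-\Delta,0\}\lesssim N^{-\beta}\left(\Delta^{1-\gamma}+\int_\Delta^2t^{-\gamma}\,dt\right).
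\]
The right side has order $N^{-\beta}$ if $\beta<\lambda$, order $N^{-\beta}\ln N$ if $\beta=\lambda$, and order $\Delta^{\alpha+1}=N^{-\lambda\beta(\alpha+1)/(\lambda\alpha+\beta)}$ if $\beta>\lambda$. This proves \eqref{eq:phi}. Finally, the order of $\phi_N$ is nonincreasing in $\lambda$, and $\lambda$ is largest when the two terms in \eqref{eq:lambda} agree, that is, when $q=4/(d+4)$. \qed

\section{Proof of Theorem~\ref{thm:reg}: Regression with bounded $\eta$}\label{app:reg}

The features $\X,\X_1,\ldots,\X_N$ determine $k$ and the neighbors. Given the features, the mean square error is
\[
\Big(\frac1k\sum_{i\leq k}\eta(\X^{(i)})-\eta(\X)\Big)^2+\frac1{k^2}\sum_{i\leq k}\sigma^2(\X^{(i)}),\qquad \sigma^2(\x)=\Var[Y|\X=\x].
\]
It does not decrease if we replace the noise by an independent fair sign times $\sqrt{C_a}$, and this replacement preserves the assumptions. Then $|Y|\leq M+\sqrt{C_a}$, so after rescaling we may assume that $|Y|\leq1$. The proof of \eqref{eq:tail} did not use the margin condition, so it applies here. Take $\Delta=N^{-\lambda}$, so that $\Delta^2=N^{-\beta}\Delta^{2-\gamma}$. Then
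\begin{equation}\label{eq:second}
R-R^*=\E Z^2\leq\Delta^2+\int_\Delta^22t\,\Pp(Z>t)\,dt\lesssim N^{-\beta}\left(\Delta^{2-\gamma}+\int_\Delta^2t^{1-\gamma}\,dt\right)\lesssim\psi_N(\beta).
\end{equation}
This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:unb}: Regression with unbounded $\eta$}\label{app:unb}

As in Appendix~\ref{app:reg}, we may take the noise to be $\pm\sqrt{C_a}$. For $\x'\neq\x$, apply (e) twice, through the point that lies at distance $D$ beyond $\x'$ on the ray from $\x$. This gives
\begin{equation}\label{eq:growth}
|\eta(\x')-\eta(\x)|\leq L(\norm{\x'-\x}+2D).
\end{equation}

\noindent\textbf{Case 1: $k\leq n$.} Fix $\x$, put $M=L(A+2D)+\sqrt{C_a}$, and consider the labels
\[
\tilde Y_i=M^{-1}(Y_i-\eta(\x))\,\ind(\X_i\in B(\x,A)).
\]
By \eqref{eq:growth}, $|\tilde Y_i|\leq1$. Their regression function vanishes at $\x$, and satisfies (c) at $\x$ with constant $\max\{C_c/M,A^{-2}\}$. If $k\leq n$, then all $k$ neighbors lie in $B(\x,A)$, so the estimate computed from these labels equals $(\hat\eta(\x)-\eta(\x))/M$. Lemma~\ref{lem:point} therefore gives
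\[
\norm{(\hat\eta(\x)-\eta(\x))\ind(k\leq n)}_{L^p}\lesssim(Nh(\x))^{-\lambda}.
\]
Thus \eqref{eq:tail} holds for $Z=M^{-1}|\hat\eta(\X)-\eta(\X)|\ind(k\leq n)\leq1$. Integrating as in \eqref{eq:second} shows that this case contributes $\mathcal{O}(\psi_N(\beta'))$.

\noindent\textbf{Case 2: $k>n$.} Here $n\leq Kn^q$, so $n<k\leq\ell$, in which $\ell=\lfloor K^{1/(1-q)}\rfloor+1$ is a constant. Let $N\geq2\ell$. All $k$ neighbors lie within distance $\max_{i\leq\ell}\norm{\X_i-\x}$ of $\x$. By \eqref{eq:growth},
\[
(\hat\eta(\x)-\eta(\x))^2\,\ind(k>n)\lesssim\Big(1+\norm{\x}^2+\sum_{i\leq\ell}\norm{\X_i}^2\Big)\ind(n'\leq\ell),
\]
in which $n'=\sum_{i>\ell}\ind(\X_i\in B(\x,A))$. The two factors on the right are independent. By (d), there is a constant $c>0$ such that
\[
\Pp(n'\leq\ell)\leq2^\ell\,\E2^{-n'}=2^\ell\left(1-\tfrac12\Pp(B(\x,A))\right)^{N-\ell}\leq2^\ell e^{-cNf(\x)}.
\]
By (b$'$), the contribution of this case is $\lesssim\E[(1+\norm{\X}^2)e^{-cNf(\X)}]\lesssim N^{-\beta'}\lesssim\psi_N(\beta')$. \qed

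\section{Proof of Theorems~\ref{thm:lb} and \ref{thm:lbreg}: Minimax convergence rates}\label{app:lb}

We use Assouad's method on separated cells, as in \cite{audibert,gadat,zhao}, but with several scales at once. Here $1/\lambda=2+d/2$ and $\gamma=\beta/\lambda$. For regression, set $\alpha=0$ in the formulas below. Let $\Delta=N^{-\beta/(\alpha+\gamma)}\geq N^{-\lambda}$, and take $N$ so large that $\Delta\leq1/2$.

\noindent\textbf{Construction.} Let $\mathcal{T}=\{\Delta,2\Delta,4\Delta,\ldots\}\cap(0,1/2]$ if $\beta\leq1$, and $\mathcal{T}=\{\Delta\}$ if $\beta>1$. For $t\in\mathcal{T}$, define
\[
a_t=N^{-1}t^{-1/\lambda}\leq1,\qquad J_t=\left\lceil a_t^{(\beta-1)/d}/\sqrt t\,\right\rceil,\qquad I_t=\bigcup_{i=0}^{J_t-1}\left[2i\sqrt t,\ (2i+1)\sqrt t\right].
\]
Note that $a_\Delta^\beta=\Delta^\alpha$. The number inside the ceiling is at least $1$. This is clear for $\beta\leq1$, and for $\beta>1$ it is equivalent to $\beta(2\alpha-d)\leq2\alpha$.

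Let $G_t$ be a translate of $I_t^d$. It consists of $J_t^d$ cubic cells of side $\sqrt t$, and $V(G_t)\asymp a_t^{\beta-1}$. Put $f=ca_t$ on $G_t$, so that
\begin{equation}\label{eq:mass}
\Pp(G_t)\asymp c\,a_t^\beta=cN^{-\beta}t^{-\gamma}.
\end{equation}
These terms decrease geometrically, so their sum is $\lesssim c\Delta^\alpha$. Fix a constant $c\leq1/8$ so small that $\sum_t\Pp(G_t)\leq1/2$, and spread the remaining mass uniformly over a unit cube $G_0$. If $\beta\leq1$, place all these sets at mutual distances greater than $A+1$. If $\beta>1$, take $G_\Delta=I_\Delta^d$ and $G_0=[-1-\sqrt\Delta,-\sqrt\Delta]^d$.

On each cell of $G_t$, let $\eta$ equal either $t$ or $-t$, and let $\eta=0$ elsewhere. In both problems take $Y\in\{-1,1\}$, so that $|\eta|$ and the conditional variance are at most $1$.

\noindent\textbf{Verification of the assumptions.} The following holds for every choice of signs.

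For (a), the nonzero values of $|\eta|$ are at least $\Delta$, and their total probability is $\lesssim\Delta^\alpha$.

For (b), if $s<1/2$, then $\Pp(f(\X)\leq s)\lesssim\sum_{t:\,ca_t\leq s}a_t^\beta\lesssim s^\beta$. The case $s\geq 1/2$ is trivial.

For (c), let $\x\in G_t$, or let $\x\in G_0$ and put $t=\Delta$. There is a constant $c'\in(0,1]$, depending only on the norm, such that $\eta(B(\x,r))=\eta(\x)$ for $r\leq c'\sqrt t$. The difference is at most $2t\lesssim r^2$ for $c'\sqrt t<r\leq1$, and at most $1$ for $r>1$.

For (d), by equivalence of norms it suffices to treat the maximum norm and $r\leq1$. The claim is clear on $G_0$. If $y\in I_t$ and $r\leq J_t\sqrt t$, then $I_t\cap[y-r,y+r]$ has length at least
\[
\max\left\{\min\{r,\sqrt t\},\ \sqrt t\,\big\lfloor r/(2\sqrt t)\big\rfloor\right\}\geq r/4.
\]
Hence $\Pp(B(\x,r))\geq\Pp(B(\x,r/4))\geq f(\x)(r/16)^d$ for $\x\in G_t$ and $r\leq4J_t\sqrt t$. If $\beta\leq1$, then $J_t\sqrt t\geq1$ and we are done. If $\beta>1$ and $4J_\Delta\sqrt\Delta<r\leq1$, then $B(\x,r)$ contains a subcube of $G_0$ of side $r/2$, on which the density is at least $1/2\geq f(\x)$.

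For Assumption~\ref{ass:h}, if $\beta\leq1$, then $f\leq f(\x)$ on $B(\x,A)$ for every $\x$ in the support. Thus $h\gtrsim f$, and (b) applies. For regression with $\beta>1$, we have $a_\Delta=1$, so $h\geq c^{1/(1-q)}$ on the support.

\noindent\textbf{Bound of the risk.} Choose the signs independently and uniformly at random. A cell of $G_t$ has mass $ca_tt^{d/2}=c/(Nt^2)$. The Kullback--Leibler divergence between two laws of the training set that differ only in the sign on this cell is
\[
N\cdot\frac{c}{Nt^2}\cdot t\ln\frac{1+t}{1-t}\leq4c\leq\frac12.
\]
By Pinsker's inequality $\mathrm{TV}\leq\sqrt{\mathrm{KL}/2}$ \cite[Chapter 2]{tsybakov}, their total variation distance is at most $1/2$. Hence, at each point of the cell, any rule has the wrong sign with probability at least $1/4$. A wrong sign costs at least $t^j$, in which $j=1$ for classification and $j=2$ for regression. By \eqref{eq:mass},
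\[
\sup_{\mathcal{S}}\,(R-R^*)\geq\frac14\sum_{t\in\mathcal{T}}t^j\,\Pp(G_t)\gtrsim N^{-\beta}\sum_{t\in\mathcal{T}}t^{j-\gamma}.
\]
If $\gamma>j$, the term $t=\Delta$ gives $\Delta^{\alpha+j}$. If $\gamma\leq j$, then $\beta\leq2\lambda<1$, so $\mathcal{T}$ has $\asymp\ln N$ elements and the largest exceeds $1/4$. This gives $N^{-\beta}\ln N$ for $\gamma=j$ and $N^{-\beta}$ for $\gamma<j$. These are the rates \eqref{eq:phi} and \eqref{eq:psi}. \qed

\section{Technical Lemma}\label{app:lemma}

The following standard bound is proved by Bernstein's argument.

\begin{lem}\label{lem:sum}
Let $T=\sum_i\xi_i$ be a finite sum of independent variables with $|\xi_i|\leq1$ and $\sum_i\E\xi_i^2\leq v$. Then $\norm{T-\E T}_{L^p}\leq C_p\sqrt{1+v}$ for every $p\geq1$, in which $C_p$ depends only on $p$.
\end{lem}
\begin{proof}
Let $\theta=\pm(1+v)^{-1/2}$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$, we have $\E e^{\theta\xi_i}\leq\exp(\theta\E\xi_i+\theta^2\E\xi_i^2)$. Multiplying these bounds gives $\E e^{\theta(T-\E T)}\leq e$. Now use $|z|^p\leq p^p(e^z+e^{-z})$.
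\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{zhao}
P.~Zhao and L.~Lai, ``Minimax rate optimal adaptive nearest neighbor classification and regression,'' arXiv:1910.10513, Oct.\ 2019. Theorem numbers refer to this version.

\bibitem{audibert}
J.-Y.~Audibert and A.~B.~Tsybakov, ``Fast learning rates for plug-in classifiers,'' \emph{Ann. Statist.}, vol.~35, no.~2, pp.~608--633, 2007. See also arXiv:math/0507180.

\bibitem{chaudhuri}
K.~Chaudhuri and S.~Dasgupta, ``Rates of convergence for nearest neighbor classification,'' in \emph{Advances in Neural Information Processing Systems}, vol.~27, 2014, pp.~3437--3445.

\bibitem{gadat}
S.~Gadat, T.~Klein, and C.~Marteau, ``Classification in general finite dimensional spaces with the $k$-nearest neighbor rule,'' \emph{Ann. Statist.}, vol.~44, no.~3, pp.~982--1009, 2016.

\bibitem{cannings}
T.~I.~Cannings, T.~B.~Berrett, and R.~J.~Samworth, ``Local nearest neighbour classification with applications to semi-supervised learning,'' \emph{Ann. Statist.}, vol.~48, no.~3, pp.~1789--1814, 2020.

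\bibitem{balsubramani}
A.~Balsubramani, S.~Dasgupta, Y.~Freund, and S.~Moran, ``An adaptive nearest neighbor rule for classification,'' in \emph{Advances in Neural Information Processing Systems}, vol.~32, 2019.

\bibitem{zhao2}
P.~Zhao and L.~Lai, ``Efficient classification with adaptive KNN,'' in \emph{Proc. AAAI Conference on Artificial Intelligence}, vol.~35, no.~12, 2021.

\bibitem{zam1}
P.~Zamolodtchikov and H.~Hang, ``Transfer learning under covariate shift: Local $k$-nearest neighbours regression with heavy-tailed design,'' arXiv:2401.11554, 2024.

\bibitem{zam2}
P.~Zamolodtchikov, ``A minimax theory of nonparametric regression under covariate shift,'' arXiv:2603.05897, 2026.

\bibitem{dgkl}
L.~Devroye, L.~Gy\"orfi, A.~Krzy\.zak, and G.~Lugosi, ``On the strong universal consistency of nearest neighbor regression function estimates,'' \emph{Ann. Statist.}, vol.~22, no.~3, pp.~1371--1385, 1994.

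\bibitem{dgl}
L.~Devroye, L.~Gy\"orfi, and G.~Lugosi, \emph{A Probabilistic Theory of Pattern Recognition}. Springer, 1996.

\bibitem{tsybakov}
A.~B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}
\end{document}
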